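\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{defi}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wn}[1]{\|#1\|_{\mathcal FL^1}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\sd}{\mathsf d}
\newcommand{\sL}{\mathsf L}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Sharp MHD Stability Threshold]{The Sharp Sobolev Stability Threshold for the 2D MHD Equations with Horizontal Magnetic Dissipation}
\author{Claude}
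\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Couette flow in a constant magnetic field for the 2D magnetohydrodynamics equations with viscosity $\mu$ and only horizontal resistivity $\mu$. Knobel and Zillinger proved that, for strong fields, Sobolev perturbations of size $\mu^{3/2}$ are amplified at most by a constant in the frame of the Couette flow. We show that the optimal exponent for this property is $1/3$, for every non-zero field and in $H^N$ for every $N>2$. For general small anisotropic dissipation, we determine for which coefficients such a threshold exists and find its size.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The velocity $V$ and magnetic field $B$ of an incompressible conducting fluid with anisotropic dissipation obey the magnetohydrodynamics (MHD) equations
\begin{align}\label{MHD}
\begin{split}
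\p_tV+V\cdot\nabla V+\nabla\Pi&=(\nu_x\p_x^2+\nu_y\p_y^2)V+B\cdot\nabla B,\\
\p_tB+V\cdot\nabla B&=(\kappa_x\p_x^2+\kappa_y\p_y^2)B+B\cdot\nabla V,\\
\nabla\cdot V=\nabla\cdot B&=0.
\end{split}
\end{align}
We take $(x,y)\in\T\times\R$, with $\T=\R/2\pi\mathbb Z$, and $\nu_x,\nu_y,\kappa_x,\kappa_y\in[0,1]$. Our subject is the steady state $V_s=ye_1$, $B_s=\alpha e_1$. In the frame of the Couette flow, the perturbations
\[
v(t,x,y)=V(t,x+ty,y)-V_s,\qquad b(t,x,y)=B(t,x+ty,y)-B_s
\]
satisfy
\begin{align}\label{pert}
\begin{split}
\p_tv+v_2e_1+\nabla_t\pi&=(\nu_x\p_x^2+\nu_y(\p_y^t)^2)v+\alpha\p_xb+b\cdot\nabla_tb-v\cdot\nabla_tv,\\
\p_tb-b_2e_1&=(\kappa_x\p_x^2+\kappa_y(\p_y^t)^2)b+\alpha\p_xv+b\cdot\nabla_tv-v\cdot\nabla_tb,\\
\nabla_t\cdot v=\nabla_t\cdot b&=0,
\end{split}
\end{align}
where $\p_y^t=\p_y-t\p_x$ and $\nabla_t=(\p_x,\p_y^t)$. Initial data are always real and divergence-free. The case of main interest is that of horizontal resistivity,
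\begin{align}\label{hor}
\nu_x=\nu_y=\kappa_x=\mu\in(0,1],\qquad\kappa_y=0 .
\end{align}
We use the notion of threshold of Knobel and Zillinger \cite[Definition 1.1]{KZ}.

\begin{defi}[Stability threshold]\label{def}
An exponent $\gamma$ is a stability threshold in $H^N$ for \eqref{pert}, \eqref{hor} if there are $c_0,C>0$ such that, for all small $\mu$, data with $\|(v,b)_{in}\|_{H^N}=\eps\le c_0\mu^\gamma$ give rise to global solutions with $\sup_{t\geq0}\|(v,b)\|_{H^N}\le C\eps$.
\end{defi}

For the 2D Navier--Stokes equations, Couette flow is stable under Sobolev perturbations of size $\nu^{1/2}$ by \cite{BVW}, and of size $\nu^{1/3}$ by \cite{MZ,WeiZ}. For the MHD equations the threshold problem was first studied by Liss \cite{Liss} in three dimensions. In two dimensions the following is known.
\begin{itemize}
\item For isotropic dissipation with $\nu=\kappa$, the exponent $2/3$ was obtained by Dolce \cite{Dolce} and $1/2$ by Wang and Zhang \cite{WangZ}. Knobel \cite{KnEcho} reached the size $\min(\nu,\kappa)^{1/3}$ up to a logarithm, for $N\ge13$ and $\nu^3\le\kappa\le\nu^{1/3}$. Wu, Yu and Zhu \cite{WYZ} removed the logarithm for $N>10$ and $|\alpha|\ge(\nu+\kappa)/(3\sqrt{\nu\kappa})$. For $\kappa\ll\nu^3$ there is norm inflation \cite{KnNR}.
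\item For purely vertical dissipation and strong fields, Liang, Wu and Zhai \cite{LWZ} obtained the exponent $1/2$ for $N\geq4$.
\item For horizontal resistivity \eqref{hor}, Knobel and Zillinger \cite{KZ} proved that $\gamma=3/2$ is a threshold if $\alpha>1/2$ and $N\ge6$. They expected the estimates responsible for this exponent to be optimal. We are not aware of a later improvement.
\end{itemize}
The proofs in \cite{KnEcho,WYZ} use exponential enhanced dissipation of both fields. This fails under \eqref{hor}, where a magnetic mode with horizontal frequency $k$ eventually decays only at the rate $\mu k^2$. We show that the optimal exponent is nevertheless $1/3$.

To state the results for general coefficients, we introduce the rates
\[
\delta_1=\max(\nu_x,\nu_y^{1/3}),\quad\delta_2=\max(\kappa_x,\kappa_y^{1/3}),\quad
\delta=\max(\delta_1,\delta_2),\quad\delta_*=\min(\delta_1,\delta_2),
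\]
and always assume $\delta>0$. Under \eqref{hor} we have $\delta=\mu^{1/3}$ and $\delta_*=\mu$. Our first result excludes uniform bounds for data much larger than $\delta$.

\begin{pro}[Nonlinear norm inflation]\label{pro:sharp}
Let $\alpha\ne0$ and $N>2$. There are $c>0$ and $(v^0,b^0)\in H^\infty$, depending only on $\alpha$ and $N$, such that for all dissipation coefficients and all $\eps\in[\delta,1]$ the maximal solution of \eqref{pert} with data $\eps(v^0,b^0)$ satisfies
\[
\sup_t\|(v,b)(t)\|_{H^N}\ge c\,\min(\eps/\delta,1/\eps)^{1/4}\,\eps .
\]
\end{pro}

Our main theorem is the matching stability result.

\begin{theorem}[Horizontal resistivity]\label{thm:hor}
Let $\alpha\ne0$ and $N>2$, and assume \eqref{hor}. There is $c_0=c_0(\alpha,N)>0$ such that, if
\[
\|(v,b)_{in}\|_{H^N}=\eps\le c_0\mu^{1/3},
\]
then the solution of \eqref{pert} is global and, uniformly in $\mu$,
\begin{align*}
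\|v\|_{L^\infty H^N}+\mu^{1/2}\|\nabla_tv\|_{L^2H^N}&\lesssim\eps,\\
\|b\|_{L^\infty H^N}+\mu^{1/2}\|\p_xb\|_{L^2H^N}&\lesssim\eps.
\end{align*}
No $\gamma<1/3$ is a stability threshold in $H^N$ in the sense of Definition \ref{def}.
\end{theorem}

We deduce these estimates from a theorem on all four coefficients. Here $f_{\ne}$ denotes $f$ minus its $x$-average.

\begin{theorem}[General dissipation]\label{thm:gen}
For $N>2$ and $L\ge1$ there are $c_0,\delta_0>0$ with the following property. Suppose that $|\alpha|\ge1/L$, that
\begin{align}\label{bal}
\max(\nu_y,\kappa_y)\le L\alpha^2\delta_*,
\end{align}
and that either $\delta\le\delta_0$ or $\max(\nu_x,\kappa_x)\le\max(\nu_y,\kappa_y)$. If $\|(v,b)_{in}\|_{H^N}=\eps\le c_0\delta$, then the solution of \eqref{pert} is global and
\begin{gather*}
\|(v,b)\|_{L^\infty H^N}+\big\|\big(\sqrt{\nu_x}\,\p_xv,\sqrt{\nu_y}\,\p_y^tv,\sqrt{\kappa_x}\,\p_xb,\sqrt{\kappa_y}\,\p_y^tb\big)\big\|_{L^2H^N}\lesssim\eps,\\
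\|(v,b)_{\ne}\|_{L^2}\lesssim(1+\delta t)^{-N}\eps,\qquad
\|(v_2,b_2)\|_{L^2}\lesssim(1+t)^{-1}(1+\delta t)^{1-N}\eps .
\end{gather*}
The implicit constants depend only on $N$ and $L$.
\end{theorem}

The estimates of Theorem \ref{thm:hor} follow by taking $L=1+\alpha^{-2}$. Its last assertion follows from Proposition \ref{pro:sharp} with $\eps=\mu^{\gamma'}$, where $\max(\gamma,0)<\gamma'<1/3$ and $\mu\to0$.

Condition \eqref{bal} cannot be dropped, however small the data are.

\begin{pro}[Instability for unbalanced dissipation]\label{pro:bal}
Let $\alpha\neq0$, $N>2$ and $\Theta\ge1$. Suppose that $\omega=\max(\nu_y,\kappa_y)>0$ satisfies
$\Theta\alpha^2\delta_*\le\omega\le\frac14\min(\alpha^2,|\alpha|^3)$.
Then there are $T\geq0$ and arbitrarily small non-zero data such that $\|(v,b)(T)\|_{H^N}\ge\frac{\Theta}{100}\|(v,b)_{in}\|_{H^N}$.
\end{pro}

We add some remarks on these statements.
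\begin{itemize}
\item Fix $\alpha\neq0$ and let the coefficients tend to zero. Then small data obey a uniform bound if and only if $\max(\nu_y,\kappa_y)\lesssim\delta_*$. In that case the bound holds for $\eps\le c_0\delta$ and fails for $\eps\gg\delta$. The condition $\alpha\ne0$ in Theorem \ref{thm:hor} is also needed: for $\alpha=0$ the linearized magnetic mode of frequency $(1,0)$ has size $\sqrt{1+t^2}\,e^{-\mu t}$.
\item For $\kappa_y=0$, Theorem \ref{thm:gen} covers the range $\nu_y\lesssim\kappa_x\lesssim\nu_y^{1/3}$ discussed in \cite{KZ}, and the extension to $\nu_x=0$ anticipated there. In the regime $\kappa_x\ll\nu_y$, left open in \cite{KZ}, Proposition \ref{pro:bal} rules out a uniform bound.
\item For purely vertical dissipation, the exponent $1/2$ of \cite{LWZ} improves to $1/3$. For isotropic dissipation and horizontal fields, the $H^N$ bounds of \cite{KnEcho,WYZ} extend to all $N>2$ and to data of size $\max(\nu,\kappa)^{1/3}$. These three papers also prove exponential decay, which we do not. Theorem \ref{thm:gen} applies as well when a small $\kappa_x$, or a small $\nu_x$, is the only non-zero coefficient.
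\item Optimality refers to Definition \ref{def}. The growth in Proposition \ref{pro:sharp} is caused by the perturbation of the shear profile. It does not imply transition to turbulence, and it does not exclude stability of larger data in weaker norms or in coordinates adapted to the solution.
\end{itemize}

The proof of Theorem \ref{thm:gen} has three ingredients. First, the background field transfers damping from one unknown to the other. Up to a bounded factor, a mode at distance $s$ from its critical time is damped at a large multiple of the rate $(\delta^{-1}+|s|)^{-1}$. This is enough to propagate regularity with respect to $\p_y$ and $(1+\delta t)\p_x$, which replaces exponential enhanced dissipation.

Second, we capture this damping by an energy which differs from the standard one by an operator of order $-1$. This makes the transport term easy to estimate.

Third, we cancel the main reaction term, which would otherwise cost a logarithm. The use of Alfv\'en oscillations to remove this logarithm is due to \cite{WYZ}, where a cubic term is added to the energy. Our version is a good unknown in the spirit of Alinhac \cite{Al}. It is built from the magnetic potential, which was used for a linear correction of the velocity in \cite{KnNR}.

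The article is organized as follows.
\begin{itemize}
\item Section \ref{sec:lin} constructs the energy for the linearized equations.
\item Section \ref{sec:boot} introduces the good unknown and proves Theorem \ref{thm:gen}.
\item Section \ref{sec:inst} proves Propositions \ref{pro:bal} and \ref{pro:sharp}.
\end{itemize}

\subsection{Notations and conventions}
We write $\jb r=(1+|r|^2)^{1/2}$, and $f_=$ for the $x$-average of $f$. The norm $\|\cdot\|$ is that of $L^2(\T\times\R)$, and $\wn f=\sum_k\int|\hat f(k,\xi)|\,d\xi$. Thus $\|f\|_{L^\infty}\lesssim\wn f$. Fourier multipliers are identified with their symbols, and a dot denotes $\p_t$. In Sections \ref{sec:lin} and \ref{sec:boot} the hypotheses of Theorem \ref{thm:gen} are in force, and constants depend only on $N$ and $L$.

We use the symbols
\begin{gather*}
\Lambda_t=|(k,\xi-kt)|,\qquad d_1=\nu_xk^2+\nu_y(\xi-kt)^2,\qquad d_2=\kappa_xk^2+\kappa_y(\xi-kt)^2,\\
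\rho=1+\delta t,\qquad\Omega=(1+\rho^2k^2+\xi^2)^{1/2},\qquad A=\Omega^N .
\end{gather*}
For $k\ne0$ let $s=t-\xi/k$, so that $\Lambda_t=|k|\jb s$, and set
\[
a=\frac s{\jb s^2},\qquad h=\jb{\delta s}^{-1/2},\qquad\lambda=\delta h^2,\qquad g_0=\frac1{|k|\jb s^2}.
\]
These four symbols are defined to be zero for $k=0$. Since $\rho\le1+t\le\rho/\delta$, we have
\begin{align}\label{sym1}
\Lambda_t\lesssim\frac{\jb t}\rho\,\Omega\le\frac\Omega\delta,\qquad
d_j\lesssim\delta\min(\Lambda_t,\Omega)^2,\qquad
|k|^{N-r}\Omega^r\le\rho^{r-N}A\quad(0\le r\le N).
\end{align}
For $k\neq0$, the inequalities $\jb t\le\jb s+|\xi/k|$ and $\rho+|\xi/k|\ge1+\delta|s|$ give
\begin{align}\label{sym2}
\frac{\jb t}{\jb s}\le1+\frac{|\xi|}{\Lambda_t}\lesssim\jb\xi,\qquad
\frac{|k|}\Omega\le2h^2,\qquad
0\le\frac{\dot A}A\le2N\lambda,\qquad
\lambda\le\frac1{\jb s}\le h^2 .
\end{align}

We write $u=(v,b)$ and $u_j=(v_j,b_j)$. Matrices of size $2\times2$ act on the two entries of such pairs. Let
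\[
S=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
\sd=\begin{pmatrix}d_1&0\\0&d_2\end{pmatrix},\quad Z_j=v_jI-b_jS .
\]
The nonlinearity in \eqref{pert} is $-Z\cdot\nabla_tu=-Z_1\p_xu-Z_2\p_y^tu$. The divergence condition implies
\begin{align}\label{u2}
u_{2,=}=0,\qquad|\hat u_2|=\jb s^{-1}|\hat u|\quad(k\ne0),
\end{align}
and that both parts of $Z\cdot\nabla_t=Z_{1,=}\p_x+Z_{\ne}\cdot\nabla_t$ are skew-symmetric on $L^2$.

As in \cite{KZ}, we remove the pressure with $\cP=\Lambda_t^{-1}\nabla_t^\perp\cdot$, where $\nabla_t^\perp=(-\p_y^t,\p_x)$. For $k\neq0$ its symbol is $i\operatorname{sgn}(k)(s,1)/\jb s$, so $|\dot\cP|=\jb s^{-2}$. For $k=0$ it is independent of time. The operator $\cP^*\cP$ is the Leray projection. Hence $p=(p_1,p_2)=\cP u$ satisfies $u=\cP^*p$, $|\hat p_1|=|\hat v|$ and $|\hat p_2|=|\hat b|$. Since $\dot\cP u=0$, the system \eqref{pert} becomes
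\begin{align}\label{eqp}
\p_tp=\sL p-\cP(Z\cdot\nabla_tu),\qquad\sL=i\alpha kS-aJ-\sd .
\end{align}

\section{Linear stability}\label{sec:lin}

At a fixed frequency, we measure the damping of $p\in\mathbb C^2$ by
\[
D(p)=d_1|p_1|^2+d_2|p_2|^2+\one_{k\ne0}(\lambda+\delta_*+g_0)|p|^2 .
\]
The energy below combines a cross term, as in \cite{BCD,Dolce,KZ}, with bounded weights of the kind used in \cite{BVW}. Properties (iii) and (iv) are designed for the nonlinear problem.

\begin{prop}[Linear stability]\label{prop:lin}
If $\delta_0=\delta_0(N,L)$ is small enough, there is a Hermitian matrix $Q(t,k,\xi)\approx I$, smooth in $t$, with $Q=I$ for $k=0$ and $Q(t,-k,-\xi)=\overline{Q(t,k,\xi)}$, such that for some $c>0$ and all $p\in\mathbb C^2$:
\begin{enumerate}
\item[(i)] $\jb{\dot Qp,p}+2\operatorname{Re}\jb{Qp,(\sL+\dot A/A)p}\le-cD(p)$;
\item[(ii)] $|\sd^{1/2}Qp|^2\lesssim D(p)$;
\item[(iii)] $(|k|+\jb t^{-1}\Lambda_t)\,|Q-I|\lesssim1$;
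\item[(iv)] there is a real, even, scalar symbol $q$ with $|k||Q-qI|\lesssim h^2$ and $|k||\p_\xi q|\lesssim\delta_*$.
\end{enumerate}
\end{prop}

\begin{proof}
For $k=0$ take $Q=I$ and $q=1$. Let $k\ne0$. Exchanging $p_1$ and $p_2$ exchanges $d_1$ and $d_2$ and changes the sign of $a$. Of $a$ we only use that $|a|\le\jb s^{-1}$ and $|\dot a|\le\jb s^{-2}$. We may therefore assume $\delta=\delta_1\ge\delta_2=\delta_*$.

\emph{Step 1: the dissipation.} For $j=1,2$ put
\[
\lambda_j=\frac{\delta_j}{\jb{\delta_js}},\qquad g_j=\frac{\delta_j}{\jb{\delta_jks}^2}.
\]
Then $\lambda_2\le\lambda_1=\lambda$, and
\begin{align}\label{gint}
\int_\R g_j\,dt\le\frac\pi{|k|},\qquad g_j\le\frac1{2|ks|}\qquad(j=0,1,2).
\end{align}
For every $K\geq1$ and $j=1,2$ we claim that
\begin{align}\label{absorb}
K\lambda_j\le\tfrac12d_j+K(1+4K^2)g_j,\qquad\delta_j\le d_j+2g_j .
\end{align}
Let $r=\delta_j|ks|$. By the definition of $\delta_j$, either $d_j\ge\delta_jk^2$ or $d_j\ge\delta_jr^2$. In both cases $r\ge1$ implies $d_j\ge\delta_j$ and $d_j\ge r\lambda_j$. On the other hand, $\lambda_j\le\delta_j=(1+r^2)g_j$. The first inequality in \eqref{absorb} follows by distinguishing whether $r\geq2K$, and the second by distinguishing whether $r\geq1$.

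\emph{Step 2: the cross term.} Fix
\[
H=8L^2+3N+2,\qquad R=2L(1+H),\qquad\delta_0=1/H .
\]
Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Define
\begin{gather*}
\theta=(1-\chi(\Lambda_t/R))\chi(\delta_2s),\qquad\beta=\theta\,(a+H\lambda),\\
X=\frac{\operatorname{Im}(p_1\bar p_2)}{\alpha k},\qquad e=|p|^2-2\beta X .
\end{gather*}
We have $|\beta|\le(1+H)\jb s^{-1}$, and $\Lambda_t\ge R$ on the support of $\beta$. Thus $|\beta/(\alpha k)|\le1/2$ and $\frac12|p|^2\le e\le\frac32|p|^2$. Moreover $|\dot\theta|\lesssim\jb s^{-1}$ and $|\dot\lambda|\le\lambda^2$, so $|\dot\beta|\lesssim\jb s^{-2}$.

Along a solution of $\dot p=\sL p$ one has $\dot X=|p_2|^2-|p_1|^2-(d_1+d_2)X$, and hence
\begin{align}\label{edot}
\dot e=-2|\sd^{1/2}p|^2+2(a-\beta)(|p_2|^2-|p_1|^2)+2\beta(d_1+d_2)X-2\dot\beta X .
\end{align}
The last term is at most $Cg_0|p|^2$. For the second term we write $a-\beta=-H\lambda+(1-\theta)(a+H\lambda)$. Where $\theta\ne1$ we have $\Lambda_t\le2R$ or $\delta_2|s|\ge1$, so that $(1-\theta)\jb s^{-1}\le2Rg_0+2\lambda_2$. The second term is therefore at most
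\[
-2H\lambda|p|^2+4H\lambda|p_1|^2+C(g_0+\lambda_2)|p|^2 .
\]
By Young's inequality, the third term is at most $\frac12|\sd^{1/2}p|^2+Y|p|^2$, where
\[
Y=\frac{2\beta^2(d_1+d_2)}{\alpha^2k^2}\le\frac{4\beta^2}{\alpha^2}\big(\max(\nu_x,\kappa_x)+\max(\nu_y,\kappa_y)s^2\big).
\]
We claim that
\begin{align}\label{Y}
Y\le16L^2\lambda+C\lambda_2 .
\end{align}
Indeed, \eqref{bal} gives $\alpha^{-2}\beta^2\jb s^2\max(\nu_y,\kappa_y)\lesssim\delta_2\one_{\delta_2|s|\le2}\lesssim\lambda_2$. This proves \eqref{Y} if $\max(\nu_x,\kappa_x)\le\max(\nu_y,\kappa_y)$. Otherwise $H\delta\le1$, and the remaining part of $Y$ is at most
$8L^2\delta(\jb s^{-2}+H^2\lambda^2)\le16L^2\lambda$.

Inserting these bounds in \eqref{edot} and using $\lambda_2\le\lambda_1$, we obtain
\[
\dot e\le-\tfrac32|\sd^{1/2}p|^2-(6N+4)\lambda|p|^2+C\big(\lambda_1|p_1|^2+\lambda_2|p_2|^2+g_0|p|^2\big).
\]
By \eqref{absorb} there is thus $C_1=C_1(N,L)>0$ such that
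\begin{align}\label{edot2}
\dot e\le-|\sd^{1/2}p|^2-(6N+4)\lambda|p|^2+C_1(g_0+g_1+g_2)|p|^2 .
\end{align}

\emph{Step 3: the weights.} Let $n=2(C_1+1)$. Choose $\tilde\chi\in C_c^\infty(\R;[0,1])$ with $\tilde\chi=1$ on $[-10n,10n]$ and $|\tilde\chi'(r)|\le(10n\jb r)^{-1}$. This is possible because $\jb r^{-1}$ is not integrable. Define $q$, $M$ and $Q$ by
\[
q=\exp\Big(-n\int_0^tg_2\,d\tau\Big),\qquad
M=\exp\Big(-n\tilde\chi(\delta s)\int_0^t(g_0+g_1)\,d\tau\Big),\qquad\jb{Qp,p}=qMe .
\]
By \eqref{gint}, $q\approx M\approx1$. If $\delta|s|\ge10n$, then $g_0+g_1\le2/(\delta s^2)\le3\lambda/(10n)$. Consequently
\[
\frac{\p_t(qM)}{qM}\le-n(g_0+g_1+g_2)+\frac{3+2\pi}{10}\lambda .
\]
Together with \eqref{edot2} and $\dot A/A\le2N\lambda$, this yields
\[
\frac1{qM}\Big(\p_t+2\frac{\dot A}A\Big)(qMe)\le-|\sd^{1/2}p|^2-(\lambda+g_0+g_1+g_2)|p|^2 .
\]
The second inequality in \eqref{absorb} now gives (i).

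The diagonal entries of $Q$ equal $qM$. The off-diagonal entries have modulus $qM|\beta/(\alpha k)|\lesssim\Lambda_t^{-1}$. Thus $|\sd^{1/2}Qp|^2\lesssim|\sd^{1/2}p|^2+Y|p|^2$, and \eqref{Y} gives (ii).

For (iii), note that $|Q-I|\lesssim\Lambda_t^{-1}+\int_0^t(g_0+g_1+g_2)\,d\tau\lesssim1/|k|$. This suffices if $|s|\le2t$. If $|s|>2t$, then $|\tau-\xi/k|\ge|s|/2$ on $[0,t]$. By \eqref{gint} the integral is then also at most $3t/|ks|$, and (iii) follows from $\Lambda_t\le|k|+|ks|$.

Finally, $|k||Q-qI|\lesssim\tilde\chi(\delta s)+\jb s^{-1}\lesssim h^2$ and $|k\p_\xi q|=nq|g_2(t)-g_2(0)|\le n\delta_2$. This is (iv).
\end{proof}

\section{Bootstrap hypothesis and proof of stability}\label{sec:boot}

Apart from the pressure, \eqref{pert} is a symmetric hyperbolic system with non-negative dissipation. For $N>2$ the classical energy method gives a unique maximal solution in $C([0,T^*);H^N)$, depending continuously on the data. Higher regularity persists on $[0,T^*)$, and the $H^N$ norm is unbounded if $T^*<\infty$. It therefore suffices to prove a priori estimates for $H^\infty$ solutions.

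For a pair $f$ of functions or vector fields let
\[
\cD[f]=\|\sd^{1/2}f\|^2+\|(\lambda+\delta_*+g_0)^{1/2}f_{\ne}\|^2 .
\]
We set
\[
U=Au,\qquad E=\|U\|^2,\qquad G=\rho^{1-N}E+\delta^{-1}\cD[U].
\]
In particular $\|U_2\|^2\le\|hU\|^2\le\min(E,G)$. Our bootstrap hypothesis is
\begin{align}\label{boot}
E^{1/2}\le c_1\delta,
\end{align}
where $c_1\in(0,1]$ will be chosen below. Implicit constants do not depend on $c_1$.

We split the nonlinearity into a transport term, a reaction term and a remainder:
\begin{align}\label{split}
A(Z\cdot\nabla_tu)=Z\cdot\nabla_tU-t(AZ_2)\p_xu+\cR .
\end{align}
Here $\cR=\cR_1+\cR_2+\cR_3$, with
\[
\cR_1=[A,Z_1]\p_xu,\qquad\cR_2=[A,Z_2]\p_yu,\qquad\cR_3=t(AZ_2)\p_xu-t[A,Z_2]\p_xu .
\]
To cancel the reaction term, let $\Phi=A\p_x^{-1}b_2$. Then $\Phi_==0$ and $|\hat\Phi|=A|\hat b|/\Lambda_t$ for $k\ne0$. Since $b\cdot\nabla_tv_2-v\cdot\nabla_tb_2=\p_x(b_1v_2-v_1b_2)$, the equation for $b_2$ gives
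\begin{align}\label{Phi}
\p_t\Phi=\alpha Av_2+\Upsilon,\qquad\Upsilon=(\dot A/A-d_2)\Phi+A(b_1v_2-v_1b_2)_{\ne}.
\end{align}
We define the corrector $\Gamma$ and the good unknown $w$ by
\[
\Gamma=\frac t\alpha\,\Phi\,\p_xu,\qquad w=\cP(U-\Gamma).
\]
From \eqref{Phi} and $\p_x\Phi=Ab_2$ we get
\begin{align}\label{F}
\begin{split}
(\p_t-\alpha S\p_x)\Gamma&=t(AZ_2)\p_xu+F,\\
\alpha F&=\Phi\,\p_xu+t\Upsilon\p_xu+t\Phi\,\p_x(\p_t-\alpha S\p_x)u .
\end{split}
\end{align}
By \eqref{eqp}, \eqref{split} and \eqref{F}, the reaction term drops out of the equation for $w$:
\[
\p_tw=\Big(\sL+\frac{\dot A}A\Big)w+\Big(\frac{\dot A}A-aJ-\sd\Big)\cP\Gamma-\dot\cP\Gamma-\cP(Z\cdot\nabla_tU+\cR+F).
\]
Let $\mathcal E=\jb{Qw,w}_{L^2}$ and $W=\cP^*Qw$. Proposition \ref{prop:lin}(i) implies
\begin{align}\label{energy}
\dot{\mathcal E}+c\cD[w]\le2\big(|I_L|+|I_T|+|I_\cR|+|I_F|\big),
\end{align}
where
\begin{gather*}
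I_L=\big\langle Qw,(\dot A/A-aJ-\sd)\cP\Gamma-\dot\cP\Gamma\big\rangle,\\
I_T=\jb{W,Z\cdot\nabla_tU},\qquad I_\cR=\jb{W,\cR},\qquad I_F=\jb{W,F}.
\end{gather*}

\begin{prop}[Control of errors]\label{prop:err}
At every time at which \eqref{boot} holds,
\begin{gather}
\|\Gamma\|\lesssim\delta^{-1}E,\qquad\cD[\Gamma]\lesssim\delta^{-1}EG,\label{err1}\\
|I_L|+|I_T|+|I_\cR|+|I_F|\lesssim E^{1/2}G.\label{err2}
\end{gather}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Assume \eqref{boot} on $[0,T]$. If $c_1$ is small, \eqref{err1} gives $\mathcal E\approx E$. It also gives $\cD[U]\le2\cD[w]+CE^{1/2}G$. Hence \eqref{energy} and \eqref{err2} yield
\[
\dot{\mathcal E}+\tfrac c2\cD[U]\le CE^{1/2}G\le Cc_1\big(\delta\rho^{1-N}E+\cD[U]\big).
\]
We fix $c_1$ so small that the last term is absorbed. Since $\int_0^\infty\delta\rho^{1-N}dt=1/(N-2)$, Gronwall's inequality gives
\[
\sup_{[0,T]}E+\int_0^T\cD[U]\,dt\lesssim E(0)=\eps^2\le c_0^2\delta^2 .
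\]
For small $c_0$ this strictly improves \eqref{boot}. By continuity, the solution is global and the bound holds for all $T$. It contains the first estimate of the theorem. The decay estimates follow from $\Omega\ge\rho$ and $\jb t|\hat u_2|\lesssim\Omega|\hat u|$ for $k\neq0$.
\end{proof}

The rest of this section proves Proposition \ref{prop:err}.

\subsection{Low frequency and product estimates}

\begin{lemma}\label{lem:low}
We have $\wn{\Omega u}\lesssim E^{1/2}$ and
\begin{align}
\wn{\Omega u_{\ne}}+\delta t\wn{\p_xu}&\lesssim\rho^{3/2-N}E^{1/2}\le\min(E,G)^{1/2},\label{low1}\\
\jb t\wn{\Omega u_2}&\lesssim\rho^{2-N}E^{1/2},\label{low2}\\
\wn{\p_xu}+\wn{\Omega u_2}+\jb t\wn{u_2}&\lesssim\rho^{1-N}E^{1/2}.\label{low3}
\end{align}
Moreover, for every $f$,
\begin{align}\label{zero}
\sum_{k\ne0}\iint\big(h(k,\xi)^2+h(k,\eta)^2\big)\jb{\xi-\eta}|\hat u(0,\xi-\eta)||\hat U(k,\eta)||\hat f(k,\xi)|\,d\xi\,d\eta\lesssim(EG)^{1/2}\|hf\|.
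\end{align}
\end{lemma}

\begin{proof}
As $N>2$, we have $\wn{\Omega^{3/2}u_=}\lesssim E^{1/2}$ and $\sum_{k\ne0}\int\Omega^{2-2N}d\xi\lesssim\rho^{3-2N}$. The first claim and \eqref{low1} follow by Cauchy--Schwarz, since $\delta t|k|\le\Omega$ and $\rho^{3-2N}\le\rho^{1-N}$.

For \eqref{low2} we use \eqref{u2} and Cauchy--Schwarz. With $\xi=k\sigma$ and $\jb t\le\jb{t-\sigma}+|\sigma|$, the relevant integral is
\[
\sum_{k\ne0}\int\frac{\jb t^2}{\jb s^2}\Omega^{2-2N}d\xi
\lesssim\sum_{k\ne0}|k|^{3-2N}\int\Big(1+\frac{\sigma^2}{\jb{t-\sigma}^2}\Big)(\rho+|\sigma|)^{2-2N}d\sigma\lesssim\rho^{4-2N}.
\]
Estimate \eqref{low3} follows from \eqref{low1} and \eqref{low2}, because $\rho|k|\le\Omega$ and $\rho\lesssim\jb t$.

Finally, $h(k,\xi)^2+h(k,\eta)^2\lesssim\jb{\xi-\eta}^{1/2}h(k,\xi)h(k,\eta)$. By Young's inequality, the left side of \eqref{zero} is at most $C\wn{\Omega^{3/2}u_=}\|hU\|\|hf\|$.
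\end{proof}

The next lemma exploits that $\Phi$ has one more derivative than $U$.

\begin{lemma}\label{lem:prod}
If $|\hat\Psi|\le\one_{k\ne0}|\hat U|/\Lambda_t$ and $f_==0$, then
\begin{align}
\|\Psi f\|&\lesssim E^{1/2}\,\||\p_x|^{N-2}f\|,\label{prod1}\\
\|\Psi f\|&\lesssim\rho^{N-2}G^{1/2}\,\||\p_x|^{N-2}f\|.\label{prod2}
\end{align}
\end{lemma}

\begin{proof}
Since $N>2$, we have $H^{1/2}(\T)\cdot H^{N-2}(\T)\subset L^2(\T)$. It thus suffices to estimate $\Psi$ in $L^\infty_yH^{1/2}_x$. For $0<\vartheta\le1$, Cauchy--Schwarz and $\int\jb s^{-1-\vartheta}d\xi\lesssim_\vartheta|k|$ give
\[
\|\Psi\|_{L^\infty_yH_x^{1/2}}^2\lesssim\sum_{k\ne0}|k|\Big(\int\frac{|\hat U|}{|k|\jb s}d\xi\Big)^2
\lesssim_\vartheta\sum_{k\ne0}\int\jb s^{\vartheta-1}|\hat U|^2d\xi\lesssim G^{1-\vartheta}E^\vartheta .
\]
The last step uses $\jb s^{-1}\le h^2$ and H\"older's inequality. The choice $\vartheta=1$ gives \eqref{prod1}. The choice $\vartheta=(N-2)/(N-1)$ and $E\le\rho^{N-1}G$ give \eqref{prod2}.
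\end{proof}

\subsection{The corrector and the linear error}

\begin{lemma}\label{lem:cor}
The corrector satisfies
\begin{align}
\|\Gamma\|+\jb t^{-1}\|\nabla_t\Gamma\|&\lesssim\delta^{-1}E,\label{c1}\\
\|\p_x\Gamma\|&\lesssim\delta^{-1}\min(E,G),\label{c2}\\
\|\jb{\p_x}^{1/2}\Gamma\|^2+\|\sd^{1/2}\Gamma\|^2&\lesssim\delta^{-1}EG.\label{c3}
\end{align}
\end{lemma}

\begin{proof}
We have $\|\Phi\|\le\|\nabla_t\Phi\|\le E^{1/2}$ and $\|\p_x\Phi\|\le\|U_2\|$. The bound on $\|\Gamma\|$ follows from \eqref{low1}. By \eqref{low1}, \eqref{prod1} and \eqref{sym1},
\begin{align*}
\jb t^{-1}\|\nabla_t\Gamma\|&\lesssim\|\nabla_t\Phi\|\wn{\p_xu}+E^{1/2}\||\p_x|^{N-1}\Lambda_tu\|\lesssim\delta^{-1}E,\\
\|\p_x\Gamma\|&\lesssim t\|U_2\|\wn{\p_xu}+tE^{1/2}\||\p_x|^Nu\|\lesssim\delta^{-1}\min(E,G)+t\rho^{-N}E .
\end{align*}
As $t\le\rho/\delta$, this proves \eqref{c1} and \eqref{c2}.

For \eqref{c3}, note that
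\begin{gather*}
\||\p_x|^{1/2}\Phi\|^2=\|g_0^{1/2}Ab\|^2\le\delta G,\\
\|\p_xu\|^2_{L^\infty_yH_x^{N-3/2}}\lesssim\sum_{k\ne0}|k|^{2N-1}\int A^{-2}d\xi\int|\hat U|^2d\xi\lesssim\rho^{1-2N}E .
\end{gather*}
Since $N-3/2>1/2$, functions in $H^{N-3/2}(\T)$ are multipliers of $H^{1/2}(\T)$. Therefore
$\|\jb{\p_x}^{1/2}\Gamma\|^2\lesssim t^2\delta\rho^{1-2N}EG\le\delta^{-1}EG$.

Finally, $d_j^{1/2}$ is subadditive in $(k,\xi)$. Using \eqref{prod2}, \eqref{sym1} and \eqref{low1}, we find
\begin{align*}
\|d_j^{1/2}\Gamma\|&\lesssim t\|d_j^{1/2}\Phi\|\wn{\p_xu}+t\rho^{N-2}G^{1/2}\||\p_x|^{N-1}d_j^{1/2}u\|\\
&\lesssim\big(\delta^{-1/2}+t\rho^{-1}\delta^{1/2}\big)(EG)^{1/2}\lesssim\delta^{-1/2}(EG)^{1/2}.\qedhere
\end{align*}
\end{proof}

Since $\lambda+\delta_*+g_0\le3$, Lemma \ref{lem:cor} implies \eqref{err1}. With \eqref{boot} it follows that
\begin{align}\label{w}
\|W\|\lesssim E^{1/2},\qquad\cD[w]\lesssim\delta G,\qquad\|hW\|\lesssim G^{1/2}.
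\end{align}
The symbols $\dot A/A$, $a$ and $\dot\cP$ vanish for $k=0$. For $k\neq0$ they are bounded by $C\jb s^{-1}=Cg_0^{1/2}|k|^{1/2}$. By Proposition \ref{prop:lin}(ii), \eqref{c3} and \eqref{w},
\[
|I_L|\lesssim\|g_0^{1/2}w\|\||\p_x|^{1/2}\Gamma\|+\|\sd^{1/2}Qw\|\|\sd^{1/2}\Gamma\|\lesssim(\delta G)^{1/2}(\delta^{-1}EG)^{1/2}=E^{1/2}G .
\]

\subsection{The transport term}
Write $W=QU-\tilde\Gamma$, where $\tilde\Gamma=\cP^*Q\cP\Gamma$. As $\cP^*Q\cP$ is a bounded multiplier, $\tilde\Gamma$ also obeys \eqref{c1} and \eqref{c2}. Proposition \ref{prop:lin}(iii) and \eqref{boot} therefore give
\[
\|\p_x(W-U)\|+\jb t^{-1}\|\p_y^t(W-U)\|\lesssim E^{1/2}.
\]
By skew-symmetry and \eqref{low3},
\[
|\jb{W,Z_{\ne}\cdot\nabla_tU}|=|\jb{Z_{\ne}\cdot\nabla_t(W-U),U}|\lesssim\big(\wn{u_{\ne}}+\jb t\wn{u_2}\big)E\lesssim E^{1/2}G .
\]
For the $x$-average, skew-symmetry gives
\[
\jb{W,Z_{1,=}\p_xU}=\tfrac12\jb{U,[q,Z_{1,=}\p_x]U}-\jb{\p_x(Q-qI)U,Z_{1,=}U}+\jb{\p_x\tilde\Gamma,Z_{1,=}U}.
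\]
We use Proposition \ref{prop:lin}(iv) for the first two terms. Since $|k||q(k,\xi)-q(k,\eta)|\lesssim\delta_*|\xi-\eta|$, the first is bounded by $C\wn{\p_yu_=}\,\delta_*\|U_{\ne}\|^2\lesssim E^{1/2}G$. The second is bounded by $CE^{1/2}G$ by \eqref{zero}. The third is bounded by $C\delta^{-1}GE\lesssim E^{1/2}G$ by \eqref{c2} and \eqref{boot}. Hence $|I_T|\lesssim E^{1/2}G$.

\subsection{The remainder}
We write the output frequency as $\mathbf k=\mathbf m+\mathbf l$, where $\mathbf m=(m,\zeta)$ is the frequency of $Z_j$ and $\mathbf l=(l,\eta)$ is that of the differentiated factor. Since $|\Omega(\mathbf k)-\Omega(\mathbf l)|\le\Omega(\mathbf m)$, the mean value theorem gives
\begin{align}
|A(\mathbf k)-A(\mathbf l)|&\lesssim A(\mathbf m)+\Omega(\mathbf m)\Omega(\mathbf l)^{N-1},\label{com1}\\
|A(\mathbf k)-A(\mathbf l)-A(\mathbf m)|&\lesssim\min(\Omega(\mathbf m),\Omega(\mathbf l))\max(\Omega(\mathbf m),\Omega(\mathbf l))^{N-1}.\label{com2}
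\end{align}
We show that each part of $\cR$ either has $L^2$ norm at most $CG$ or is covered by \eqref{zero} with $f=W$. By \eqref{w}, this proves $|I_\cR|\lesssim E^{1/2}G$.

\smallskip
\noindent\textbf{Estimate of $\cR_1$.} The first term in \eqref{com1} contributes $\|U\|\wn{\p_xu}\lesssim G$, by \eqref{low3}. For $m\ne0$ the second contributes
\[
\wn{\Omega u_{\ne}}\|\p_x\Omega^{N-1}u\|\lesssim\rho^{1/2-N}E\le G .
\]
For $m=0$ we have $|l|\Omega(\mathbf l)^{N-1}\le2h(\mathbf l)^2A(\mathbf l)$ by \eqref{sym2}, so \eqref{zero} applies.

\smallskip
\noindent\textbf{Estimate of $\cR_2$.} Here $m\neq0$. The second term in \eqref{com1} contributes $\wn{\Omega u_2}\|U\|\lesssim G$, by \eqref{low3}. For $l\ne0$ the first contributes $\|U_2\|\wn{\Omega u_{\ne}}\lesssim G$, by \eqref{low1}. For $l=0$ we use $|\hat U_2|\le h^2|\hat U|$, and \eqref{zero} applies.

\smallskip
\noindent\textbf{Estimate of $\cR_3$.} Here $m,l\ne0$, and we use \eqref{com2}. By \eqref{low2}, the region $\Omega(\mathbf m)\le\Omega(\mathbf l)$ contributes
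\[
t\wn{\Omega u_2}\|\p_x\Omega^{N-1}u\|\lesssim\rho^{1-N}E\le G .
\]
In the region $\Omega(\mathbf l)<\Omega(\mathbf m)$, \eqref{u2} and the first inequality in \eqref{sym2} give
\[
t|\hat u_2(\mathbf m)|\,\Omega(\mathbf m)^{N-1}\Omega(\mathbf l)\le|\hat U(\mathbf m)|+\frac{|\hat U(\mathbf m)|}{\Lambda_t(\mathbf m)}\,\Omega(\mathbf l).
\]
By \eqref{prod1}, this region contributes at most a constant times
\[
\|U\|\wn{\p_xu}+E^{1/2}\||\p_x|^{N-1}\Omega u\|\lesssim\rho^{1-N}E\le G .
\]

\subsection{The error left by the reaction term}
It remains to show that $\|F\|\lesssim G$, which gives $|I_F|\lesssim E^{1/2}G$. The first term in \eqref{F} satisfies $\|\Phi\p_xu\|\lesssim G$ by \eqref{low3}.

For the second term we use $\|A(fg)\|\lesssim\|Af\|\|Ag\|$, which holds uniformly in $\rho\ge1$. By \eqref{sym1}, \eqref{sym2} and \eqref{boot},
\[
\|\Upsilon\|\lesssim\delta\|hU\|+\delta^{1/2}\|d_2^{1/2}Ab\|+\|U\|\|U_2\|\lesssim\delta G^{1/2}.
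\]
Hence $t\|\Upsilon\p_xu\|\lesssim G$ by \eqref{low1}.

For the third term, $u=\cP^*p$ and \eqref{eqp} give
\[
(\p_t-\alpha S\p_x)u=(\dot\cP^*-\cP^*aJ)p-\sd u-\cP^*\cP(Z\cdot\nabla_tu)=:f_1+f_2+f_3 .
\]
We have $t|\hat f_1|\lesssim\Omega|\hat u|$ by \eqref{sym2}. Thus Lemma \ref{lem:prod} and \eqref{sym1} yield
\begin{align*}
t\|\Phi\p_xf_1\|&\lesssim E^{1/2}\||\p_x|^{N-1}\Omega u\|\le\rho^{1-N}E\le G,\\
t\|\Phi\p_xf_2\|&\lesssim t\rho^{N-2}G^{1/2}\delta^{1/2}\||\p_x|^{N-1}\Omega\,\sd^{1/2}u\|\le t\rho^{-1}(\delta G)^{1/2}\|\sd^{1/2}U\|\le G .
\end{align*}
For $f_3$ we first use $|k|^{N-1}|l|\lesssim|m|^N+|l|^N$ to obtain
\[
\||\p_x|^{N-1}(Z_1\p_xu)\|\lesssim\||\p_x|^Nu\|\wn u\lesssim\rho^{-N}E .
\]
Next, $\Lambda_t\lesssim\jb t\rho^{-1}\Omega$, $\jb t|\hat u_2|\lesssim\Omega|\hat u|$ and Lemma \ref{lem:low} give
\begin{align*}
\||\p_x|^{N-1}(Z_2\p_y^tu)\|&\lesssim\frac{\jb t}\rho\Big(\||\p_x|^{N-1}u_2\|\wn{\Omega u}+\wn{u_2}\||\p_x|^{N-1}\Omega u\|\Big)\\
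&\lesssim\rho^{-N}E .
\end{align*}
By \eqref{prod1} and \eqref{boot}, we conclude that
\[
t\|\Phi\p_xf_3\|\lesssim t\rho^{-N}E^{3/2}\le\delta^{-1}E^{1/2}\rho^{1-N}E\le G .
\]
This completes the proof of Proposition \ref{prop:err}, and with it that of Theorem \ref{thm:gen}.

\section{Instability and optimality}\label{sec:inst}

We no longer assume \eqref{bal}. Constants may now depend on $\alpha$ and $N$.

\subsection{Linear instability}
If one unknown is overdamped, the other decouples from it and is stretched by the shear. This is the mechanism of \cite[Proposition 1]{KZ} and of \cite{KnNR}. We quantify it by a comparison argument.

\begin{proof}[Proof of Proposition \ref{pro:bal}]
Suppose first that $\omega=\nu_y$. Since $\delta_*\le\omega/\alpha^2<\omega^{1/3}\le\delta_1$, we have $\delta_*=\delta_2$. Let $s_0=\alpha^2/\omega\ge4$. Consider $\dot p=\sL p$ for $k=1$ and $s\in[s_0,\Theta s_0]$, starting from $p=(0,1)$. On this interval $\delta_2|s|\le1$, so $d_2\le2\delta_2\le2/|s|$.

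As long as $p_2\neq0$, the quotient $r=-i\alpha p_1/p_2$ is real and
\[
\dot r=\alpha^2-(2a+d_1-d_2)r+r^2,\qquad\dot p_2=(a-d_2-r)p_2 .
\]
Let $r_+=2s_0/s^2\le2/|s|$. At $r=0$ we have $\dot r>0$. At $r=r_+$, the inequalities $a\ge0$, $d_1r_+\ge2\alpha^2$ and $\alpha^2s_0^2\ge16$ give
\[
\dot r\le-\alpha^2+8s^{-2}<-4s^{-2}\le\dot r_+ .
\]
Hence $0\le r\le r_+$ and $p_2\neq0$ on the whole interval. The integrals of $d_2$ and $r_+$ over it are each at most $2$. At the final time, therefore,
\[
|p_2|\ge e^{-4}\jb{\Theta s_0}/\jb{s_0}\ge\Theta/60 .
\]
If $\omega=\kappa_y$, we exchange $p_1$ and $p_2$ and repeat the argument on $[-\Theta s_0,-s_0]$, where $-a\ge0$.

Choose $\xi_0$ so that $t=0$ corresponds to the left endpoint of the interval, and let $T=(\Theta-1)s_0$. By continuity in $\xi$, there are real data $u^0$ with Fourier support near $\pm(1,\xi_0)$ whose $H^N$ norm is amplified by at least $\Theta/80$ at time $T$ under the linearized flow. For fixed coefficients and small $\eps$, the solution with data $\eps u^0$ is $O(\eps)$ in $C([0,T];H^{N+1})$ by the standard energy estimate. By Duhamel's formula it differs from the linearized solution by $O(\eps^2)$ in $H^N$. The claim follows for all sufficiently small $\eps$.
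\end{proof}

\subsection{Nonlinear norm inflation}
We increase the shear rate locally by $\eps$. In the frame of the Couette flow, this moves a mode with $k=1$ to vertical frequencies of size $\eps t$.

\begin{proof}[Proof of Proposition \ref{pro:sharp}]
\emph{Step 1: the ideal linear flow.} Consider $p'=(i\alpha S-a(s)J)p$ for $s\in\R$. Since $[JS,S]=2J$, the function
\[
e^{-i\alpha sS}\Big(I+\frac a{2i\alpha}JS\Big)p
\]
solves, for large $|s|$, a linear equation with coefficients $O(s^{-2})$. Hence $|p(s)|\approx|p(0)|$ on $\R$, and $e^{-i\alpha sS}p(s)=p_\infty+O(|p(0)|/s)$ as $s\to+\infty$. Define the matrix $\Sigma(s)$ by requiring $\Sigma(s)p(s)=e^{i\alpha sS}p_\infty$ for all solutions $p$. Then $\Sigma$ and $\Sigma^{-1}$ are bounded, and
\[
\Sigma'+\Sigma(i\alpha S-aJ)=i\alpha S\Sigma,\qquad|\Sigma(s)-I|\lesssim\jb s^{-1}\quad(s\ge0).
\]
For $k=1$ and $s\geq0$, the symbol of $\cP$ is $i(1,0)+O(\jb s^{-1})$. Distinguishing whether $|\xi|\le t/2$, we see that $\Sigma(t-\xi)\cP(t,1,\xi)$ differs from a constant matrix by $O(\jb\xi/\jb t)$. For every fixed $\sigma\in C_c^\infty(\R)$ it follows that, on the mode $k=1$,
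\begin{align}\label{comm}
\|[\Sigma\cP,\sigma]f\|_{L^2(\R)}\lesssim\jb t^{-1}\|f\|_{H^1(\R)}.
\end{align}

\emph{Step 2: the data.} Fix a real $\sigma\in C_c^\infty(\R)$ with $\sigma(y)=y$ on $[-1,1]$, and $0\ne\varphi\in C_c^\infty((-1,1))$. Let
\[
u^0=(\sigma(y)e_1,0)+2\operatorname{Re}\big(e^{ix}f^0(y)\big),\qquad
\hat f^0(\xi)=\cP(0,1,\xi)^*\,\Sigma(-\xi)^{-1}(\hat\varphi(\xi),0).
\]
Then $u^0\in H^\infty$ is divergence-free and $\|u^0\|_{H^N}\ge1$. Let $u$ be the solution with data $\eps u^0$. Let $z(t,y)$ be obtained by applying $\Sigma\cP$ to the coefficient of $e^{ix}$ in $u$, so that $z(0)=\eps(\varphi,0)$. Put
\[
R=c\min(\eps/\delta,1/\eps)^{1/4},\qquad K=K_0R^{1/2},\qquad T=K/\eps .
\]
We will first choose $K_0\geq1$ large and then $c\le K_0^{-2}$ small. In particular $\delta T\le1$. If $R\le1$, the claim holds at $t=0$. So let $R>1$, and suppose for contradiction that the solution exists on $[0,T]$ and satisfies $\|u\|_{H^N}\le R\eps$ there.

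\emph{Step 3: the effective equation.} Write $v_{\ne}=\nabla_t^\perp\psi$ with $\psi_==0$. Then $v_{\ne}\cdot\nabla_t=\nabla^\perp\psi\cdot\nabla$, and \eqref{sym2} gives $\|\nabla\psi\|\lesssim\jb t^{-1}\|v\|_{H^2}$. The same holds for $b$. Since $H^N\subset W^{1,\infty}$, and since $\rho\le2$ in \eqref{sym1}, we obtain
\begin{align}\label{small}
\|Z_{\ne}\cdot\nabla_tu\|+\|\sd u\|\lesssim\jb t^{-1}R^2\eps^2+\delta R\eps\qquad\text{on }[0,T].
\end{align}
The $x$-average solves $\p_tu_{1,=}=-(\sd u_1+Z_{\ne}\cdot\nabla_tu_1)_=$. Therefore
\begin{align}\label{mean}
\|Z_{1,=}-\eps\sigma I\|\lesssim\eps\eta,\qquad\eta:=R^2\eps\log(2+T)+R\delta T .
\end{align}
We apply $\Sigma$ to the mode $k=1$ of \eqref{eqp}. By \eqref{comm}, \eqref{small} and \eqref{mean},
\[
\|\p_tz-i\alpha Sz+i\eps\sigma z\|_{L^2(\R)}\lesssim\jb t^{-1}R^2\eps^2+\delta R\eps+R\eps^2\eta .
\]
The operator $i\alpha S-i\eps\sigma$ generates a unitary group, and $\sigma=y$ on the support of $\varphi$. Hence
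\begin{align}\label{final}
\big\|z(T)-\eps e^{-iKy}e^{i\alpha TS}(\varphi,0)\big\|_{L^2(\R)}\lesssim\eps\eta RK .
\end{align}

\emph{Step 4: conclusion.} By the choice of $R$, and since $T\le K_0\eps^{-9/8}$,
\[
\eta RK=K_0R^{7/2}\eps\log(2+T)+K_0^2R^3\delta/\eps\le C(K_0)c^3 .
\]
For large $K_0$, at least half of the $L^2$ norm of $e^{-iKy}\varphi$ lies at frequencies $|\xi|\ge K/2$. If $c$ is small in terms of $K_0$, then \eqref{final} shows that the part of $z(T)$ at these frequencies has $L^2$ norm at least $\eps\|\varphi\|_{L^2}/4$. Consequently
\[
R\eps\ge\|u(T)\|_{H^N}\gtrsim\|z(T)\|_{H^N(\R)}\gtrsim K^N\eps\ge K_0^2R\eps,
\]
with constants independent of $K_0$ and $c$. For large $K_0$ this is a contradiction.
\end{proof}

\begin{thebibliography}{BCZD22}

\bibitem[Ali89]{Al} S.~Alinhac, \emph{Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels}, Comm. Partial Differential Equations 14 (1989).

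\bibitem[BCZD22]{BCD} R.~Bianchini, M.~Coti Zelati and M.~Dolce, \emph{Linear inviscid damping for shear flows near Couette in the 2D stably stratified regime}, Indiana Univ. Math. J. 71 (2022).

\bibitem[BVW18]{BVW} J.~Bedrossian, V.~Vicol and F.~Wang, \emph{The Sobolev stability threshold for 2D shear flows near Couette}, J. Nonlinear Sci. 28 (2018).

\bibitem[Dol23]{Dolce} M.~Dolce, \emph{Stability threshold of the 2D Couette flow in a homogeneous magnetic field using symmetric variables}, arXiv:2308.12589.

\bibitem[Kno25a]{KnNR} N.~Knobel, \emph{Sobolev stability for the 2D MHD equations in the non-resistive limit}, Nonlinearity 38 (2025), 085019.

\bibitem[Kno25b]{KnEcho} N.~Knobel, \emph{Suppression of fluid echoes and Sobolev stability threshold for 2D dissipative fluid equations around Couette flow}, arXiv:2505.23391.

\bibitem[KZ25]{KZ} N.~Knobel and C.~Zillinger, \emph{On the Sobolev stability threshold for the 2D MHD equations with horizontal magnetic dissipation}, J. Nonlinear Sci. 35 (2025), article 54. Statements are quoted from arXiv:2309.00496.

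\bibitem[Lis20]{Liss} K.~Liss, \emph{On the Sobolev stability threshold of 3D Couette flow in a uniform magnetic field}, Comm. Math. Phys. 377 (2020).

\bibitem[LWZ26]{LWZ} T.~Liang, J.~Wu and X.~Zhai, \emph{Linear growth and nonlinear stability of two-dimensional MHD Couette flow with vertical dissipation}, arXiv:2609.04584.

\bibitem[MZ22]{MZ} N.~Masmoudi and W.~Zhao, \emph{Stability threshold of two-dimensional Couette flow in Sobolev spaces}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 39 (2022).

\bibitem[WYZ26]{WYZ} J.~Wu, T.~Yu and N.~Zhu, \emph{Stability threshold of Couette flow for two-dimensional MHD equations on the infinite channel}, arXiv:2611.20571.

\bibitem[WZ23]{WeiZ} D.~Wei and Z.~Zhang, \emph{Nonlinear enhanced dissipation and inviscid damping for the 2D Couette flow}, Tunis. J. Math. 5 (2023).

\bibitem[WZ24]{WangZ} F.~Wang and Z.~Zhang, \emph{The stability threshold for 2D MHD equations around Couette with general viscosity and magnetic resistivity}, arXiv:2410.20404.

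\end{thebibliography}

\end{document}
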